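\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}
\newcommand{\cM}{\mathcal M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\FI}{\mathrm{FI}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Optimal ranges for twisted homological stability of topological moduli spaces}
\author{Claude}
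\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the optimal ranges in Krannich's twisted homological stability theorem for $E_1$-modules over $E_2$-algebras, in every homological degree and for every integral value of the parameters. Abelian twists of the coefficients are allowed. A coefficient system of degree $r$ shifts the range by $r$ if it is polynomial from the start, whether or not it is split, and by at most $\lceil 3r/2\rceil$ once it has become polynomial. This is new even for symmetric groups. We also disprove the conjecture of Randal-Williams and Wahl that twisted stability forces the spaces of destabilisations to be highly connected.
\end{abstract}
\maketitle

A homological stability theorem for a sequence of spaces
\[\dots\longrightarrow\cM_{n-1}\longrightarrow\cM_n\longrightarrow\cM_{n+1}\longrightarrow\dots\]
with compatible local systems provides two bounds on $n$ for each $i$. Beyond the first, the induced map on $H_i$ is surjective, and beyond the second it is bijective. A very general theorem of this kind is due to Krannich \cite{Kr}, who extended work of Randal-Williams and Wahl \cite{RWW} on discrete groups. It concerns a graded $E_1$-module $\cM$ over an $E_2$-algebra with a stabilising object $X$, subject to the following hypothesis for some $k\ge2$, which we take to be an integer.
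\begin{itemize}
\item[$(\mathrm C_k)$] The canonical resolution $|R_\bullet(\cM)|_n\to\cM_n$ is $\lfloor\frac{n-2+k}{k}\rfloor$-connected for all $n\ge1$.
\end{itemize}
For a coefficient system $F$ of degree $r$ at $N$, \cite[Thm C]{Kr} gives surjectivity for $n\ge\max(N+1,ki+kr)$ and bijectivity for $n\ge\max(N+1,ki+kr+k)$. If $F$ is of split degree $r$, then $kr$ may be replaced by $r$. The purpose of this work is to find the best possible bounds.

We treat abelian coefficients at the same time, by allowing $F$ to be twisted by a character $\chi$ of the fundamental groupoid (see Section~\ref{sec:coeff}). The ranges involve constants $\kappa,\rho,\rho'$. With $e=\max(r,N-1)$, they are
\[\begin{array}{l|c|c|c}
&\kappa&\rho&\rho'\\\hline
\chi\text{ trivial}&2&\min\big(e,\lceil\frac{3r}2\rceil\big)&\min\big(e,\lfloor\frac{3r}2\rfloor+1,2r\big)\\[2pt]
\chi\text{ arbitrary}&3&\min(e,2r)&\min(e,2r).
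\end{array}\]
Note that $r\le\rho\le\rho'$.

\begin{bigthm}\label{thm:A}
Let $\cM$ satisfy $(\mathrm C_k)$ for some $k\ge2$, and let $F$ be a coefficient system of degree $r\ge0$ at $N\ge0$. The stabilisation map
\[H_i(\cM_n;F^\chi)\longrightarrow H_i(\cM_{n+1};F^\chi)\]
\begin{enumerate}
\item is surjective for $n\ge\max\big(N,\ \kappa i+\rho,\ k(i-1)+r+1\big)$, where for $i=0$ the term $N$ may be replaced by $N-1$, and
\item is bijective for $n\ge\max\big(N,\ \kappa i+\kappa-1+\rho',\ ki+r+1\big)$.
\end{enumerate}
\end{bigthm}

\begin{bigthm}\label{thm:B}
Both bounds are optimal, in both rows of the table and for all $k\ge2$ and $i,r,N\ge0$. That is, if one of the bounds equals $b\ge1$, then the corresponding assertion fails at $n=b-1$ for some $\cM$, $F$ and $\chi$ satisfying the hypotheses.
\end{bigthm}

\begin{nrem}
If $N\le r+1$, then $\rho=\rho'=r$, so nothing is gained by assuming $F$ to be split. A system of split degree $r$ at $N$ is a summand of $\Sigma^NF$, which has degree $r$ at $0$, so it satisfies Theorem~\ref{thm:A} with $N=0$. The earlier results on abelian twists \cite[Thm A]{RWW}, \cite[Thm A]{Kr} require $k\ge3$. Theorem~\ref{thm:general} gives a range for arbitrary connectivity bounds.
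\end{nrem}

The proof reduces the theorem to braid groups by means of a cell structure on $\cM$. The idea of reading the connectivity of the canonical resolution as a statement about cells is due to Randal-Williams \cite{RW}. For braid groups, we combine a regularity bound of Miller, Patzt and Petersen \cite{MPP} with a refinement of the induction of Dwyer \cite{Dw}. The refinement lowers the degree of the coefficient system by two at a cost of three in the range, which accounts for the constant $3r/2$.

\subsection*{Symmetric groups and configuration spaces}
The hypothesis $(\mathrm C_2)$ holds for symmetric groups, for braid groups, and for the labelled configuration spaces of \cite[Thm D]{Kr}. Hence Theorem~\ref{thm:A} gives the following.

\begin{bigcor}\label{cor:C}
For these families and $F$ of degree $r$ at $N$, stabilisation on $H_i(-;F)$ is surjective for $n\ge\max(N,2i+\lceil\frac{3r}2\rceil)$ and bijective for $n\ge\max(N,2i+\lfloor\frac{3r}2\rfloor+2)$.
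\end{bigcor}

For families of discrete groups, it was shown in \cite{MPP} that the coefficient of $r$ can be lowered to $1$ without a splitting, in ranges in which $N$ is added to a multiple of $i$. For symmetric groups, Putman \cite[Thms A, A$'$]{Pu} proved surjectivity for $n\ge2i+\max(r,N)$ and for $n\ge\max(N,2i+2r)$. Bahran \cite[Thm C]{Ba} gave ranges for a related notion of degree, which again involve $2i+2r$ when $N$ is large. As far as we know, Corollary~\ref{cor:C} is the first improvement of the constant $2r$. Our examples for the terms involving $\rho$ and $\rho'$ are $\FI$-modules, so these constants are optimal for symmetric groups too.

\subsection*{Moduli spaces of manifolds}
Let $W$ be a compact connected $2p$-manifold with nonempty boundary, $p\ge3$. Set $u=1$ if $W$ is simply connected, and let $u$ be the unitary stable rank of $\mathbf Z[\pi_1W]$ otherwise. Let $\cM_g$ be the moduli space of manifolds that are stably diffeomorphic to $W$ and have stable $(S^p\times S^p)$-genus $g$, as in \cite[Sect.\,6.1]{Kr}.

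\begin{bigcor}\label{cor:D}
If $F$ has degree $r$ at $0$, then $H_i(\cM_{g+1},\cM_g;F)=0$ for $g\ge2i+r+u$.
\end{bigcor}

The corresponding range in \cite[Thm H]{Kr} is $g\ge2i+2r+u+1$.

\subsection*{The connectivity hypothesis}
Randal-Williams and Wahl \cite[Conj.\,C]{RWW} conjectured a converse to their theorem: if the groups $\operatorname{Aut}(A\oplus X^{\oplus n})$ in a homogeneous category stabilise for all systems of finite degree and their abelian twists, then the connectivity of the spaces of destabilisations $W_n(A,X)$ tends to infinity. The question is recorded as open in \cite{Wa}. The answer is negative.

\begin{bigthm}\label{thm:E}
There is a symmetric monoidal homogeneous category with an object $X$ such that $W_n(0,X)$ is disconnected for all $n\ge2$, while the groups $G_n=\operatorname{Aut}(X^{\oplus n})$ have the following property. For every $F$ of finite degree at $N$ and every $\chi$, the map $H_i(G_n;F^\chi)\to H_i(G_{n+1};F^\chi)$ is bijective for all $i\ge0$ and $n\ge N$.
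\end{bigthm}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\subsection{Coefficient systems}\label{sec:coeff}
We recall the definitions of \cite[Sect.\,4.1]{Kr}, working over a commutative ring $\Lambda$. A \emph{coefficient system} is a functor $F$ from $\Pi(\cM)$ to $\Lambda$-modules with a natural map $\sigma\colon F\to F(-\oplus X)$ such that the braid group $B_j$ of $X^{\oplus j}$ fixes the image of $\sigma^j$. Its suspension $\Sigma F=F(-\oplus X)$ has structure map $F(-\oplus b_{X,X})\sigma$. The kernel and cokernel of $\sigma\colon F\to\Sigma F$ are denoted by $\ker F$ and $\coker F$. We say that $F$ has \emph{degree $-1$ at $N$} if it vanishes in degrees $\ge N$. It has \emph{degree $r\ge0$ at $N$} if $\ker F$ has degree $-1$ at $N$ and $\coker F$ has degree $r-1$ at $N-1$. These conditions become weaker as $r$ or $N$ grows. If $F$ has degree $r$ at $N$, then $\Sigma^aF$ has degree $r$ at $N-a$ \cite[Lem.\,4.9]{Kr}.

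A \emph{character} is a functor $\chi\colon\Pi(\cM)\to\Lambda^\times$ to a one-object groupoid with $\chi(f\oplus X)=\chi(f)$. The twist $F^\chi$ has the same values and structure map as $F$, but a morphism $f$ acts by $\chi(f)F(f)$. The abelian twists of \cite{RWW} are the case $\Lambda=\mathbf Z[G_\infty^{\mathrm{ab}}]$.

\begin{lem}\label{lem:degree}
If $F\to G$ is bijective in degrees $\ge N$ and surjective in degree $N-1$, then $F$ has degree $r$ at $N$ if and only if $G$ does.
\end{lem}
\begin{proof}
The kernels agree in degrees $\ge N$, and $\coker F\to\coker G$ satisfies the hypothesis for $N-1$. The claim follows by induction on $r$.
\end{proof}

We call $F$ \emph{torsion-free} if $\sigma$ is injective. If $F$ has degree $r$ at $N$, then the subsystem $T$ of elements killed by a power of $\sigma$ vanishes in degrees $\ge N$. So $F/T$ is torsion-free, has degree $r$ at $N$, and agrees with $F$ in degrees $\ge N$.

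\subsection{Braid systems}
A \emph{braid system} is a coefficient system for $\coprod_nB_n$. Let $s_l$ be the inverse of the braiding of the strands $l$ and $l+1$, and put $B_{(a,m]}=\langle s_{a+1},\dots,s_{m-1}\rangle\cong B_{m-a}$. A braid system thus consists of $\Lambda B_n$-modules $F_n$ and equivariant maps $\sigma\colon F_n\to F_{n+1}$ such that $s_l$ fixes the image of $F_n$ in $F_m$ for $n<l<m$. For $t\in\Lambda^\times$, let $F^t$ be the twist by the character $s_l\mapsto t$. We abbreviate
\[\Rel_{i,m}(F^t)=H_i(B_m,B_{m-1};F^t),\]
the homology of the mapping cone of stabilisation, where chains in negative degrees $m$ are zero. A sequence of systems that is short exact in degrees $m-1$ and $m$ induces a long exact sequence of these groups.

It is convenient to suspend from the left. Define $(SF)_n=F_{n+1}$, with $s_l$ acting as $s_{l+1}$ and with structure map $\sigma$. Multiplication by $s_1\cdots s_n$ on $F_{n+1}$ is an isomorphism $\Sigma F\cong SF$. It turns the suspension map into
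\[\iota=s_1\cdots s_n\sigma\colon F\longrightarrow SF,\qquad\text{which satisfies}\quad\iota s_l=s_{l+1}\iota\quad\text{and}\quad s_1\iota^2=\iota^2.\]
We write $\Delta F\cong\coker F$ for the cokernel of $\iota$.

The exact functor $S^a$ has an exact left adjoint, given by $(\Ind_aF)_m=\Lambda B_m\otimes_{B_{(a,m]}}F_{m-a}$. Applied to the constant system, it gives the projective system $P_a=\Ind_a\Lambda$, which represents $F\mapsto F_a$. We have $\Ind_aP_b=P_{a+b}$ and
\begin{equation}\label{eq:shapiro}
\Rel_{i,m}((\Ind_aF)^t)\cong\Rel_{i,m-a}(F^t),\qquad\Ind_aS^aF\cong P_a\otimes F.
\end{equation}
The first isomorphism is Shapiro's lemma. The second is $g\otimes x\mapsto[g]\otimes gx$, where $\otimes$ on the right is the degreewise tensor product.

Put $\partial_p=\sum_{j=1}^p(-1)^{j-1}s_js_{j+1}\cdots s_{p-1}\in\Lambda B_p$, and define a complex $Y_\bullet(F)$ by
\[Y_p(F)=\Ind_pF,\qquad g\otimes x\longmapsto g\partial_p\otimes\iota x.\]
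The differential squares to zero, because $\partial_p\partial_{p-1}\in\Lambda B_p(s_{p-1}-1)$ by the face relations of \cite[Lem.\,2.7]{Kr}, and $s_1\iota^2=\iota^2$. Up to reversing the order of the strands, the degree $m$ part of $P_\bullet=Y_\bullet(\Lambda)$ is the augmented chain complex of the space of destabilisations of $B_m$. We use the following theorem of Damiolini (see \cite[Prop.\,3.2]{HV} and \cite[Lem.\,3.2]{RW}).

\begin{thm}\label{thm:damiolini}
The space of destabilisations of $B_m$ is contractible for $m\ge1$.
\end{thm}

So $P_\bullet$ resolves the system $\Lambda_0$ given by $\Lambda$ in degree $0$, and $P_\bullet\otimes F$ resolves $\Lambda_0\otimes F$. Since $B_p$ fixes the image of $\iota^p$, the maps $\Ind_p(\iota^p)$ and \eqref{eq:shapiro} define a chain map
\begin{equation}\label{eq:comparison}
Y_\bullet(F)\longrightarrow P_\bullet\otimes F.
\end{equation}

\section{Stability for braid groups}
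In this section $\kappa=3$ and $t$ is arbitrary, or $\kappa=2$ and $t=1$. We start from the untwisted and abelian cases of \cite[Thm D]{Kr} for the disc. They state that $H_i(B_n;\Lambda^t)\to H_i(B_{n+1};\Lambda^t)$ is surjective for $n\ge\kappa i$ and bijective for $n\ge\kappa i+\kappa-1$. In particular, $\Rel_{i,m}(\Lambda^t)=0$ for $m>\kappa i$.

\subsection{Regularity}
Let $Q(F)_m=F_m/\Lambda B_m\sigma F_{m-1}$, and let $\Tor_d(F)$ be the left derived functors of $Q$. We write $\reg F\le e$ if $\Tor_d(F)_m=0$ whenever $m>d+e$. As $\Ind_a$ is exact, preserves projectives and commutes with $Q$, it raises this bound by $a$. The next result is due to Miller, Patzt and Petersen \cite{MPP}. We include a proof for completeness.

\begin{prop}\label{prop:reg}
If $F$ has degree $r\ge-1$ at $N$, then $\reg F\le\max(r,N-1)$.
\end{prop}
\begin{proof}
We have $\reg\Lambda_0\le0$ by the resolution $P_\bullet$. A system concentrated in degree $a$ is resolved by sums of copies of $\Ind_a\Lambda_0$, so it has $\reg\le a$. This settles the case $r=-1$, and lets us assume that $F$ is torsion-free. Let $r\ge0$ and $e=\max(r,N-1)$.

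The map \eqref{eq:comparison} is injective. Its cokernel $Z_\bullet$ has terms $Z_p$ filtered by the systems $\Ind_pS^j\Delta F$ with $j<p$, so $\reg Z_p\le p+e-1$ by induction on $r$. Hence the hyperhomology $\Tor_{d+1}(Z_\bullet)_m$ vanishes for $m>d+e$. So does $\Tor_d(P_\bullet\otimes F)_m=\Tor_d(\Lambda_0\otimes F)_m$, and therefore also $\Tor_d(Y_\bullet(F))_m$.

It remains to see that $\Tor_d(F)$ is a summand of $\Tor_d(Y_\bullet(F))$. If $L_\bullet$ is a projective resolution of $F$, then the double complex $QY_\bullet(L_\bullet)$ computes the latter. Its differential in the $Y$-direction is zero because $\iota$ factors through $\sigma$, so the column $QL_\bullet$ splits off.
\end{proof}

\begin{cor}\label{cor:reg}
If $\reg F\le e$, then $\Rel_{i,m}(F^t)=0$ for $m>\kappa i+e$, and $H_i(B_n;F^t)\to H_i(B_{n+1};F^t)$ is injective for $n\ge\kappa i+\kappa-1+e$.
\end{cor}
\begin{proof}
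Choose $0\to K\to P\to F\to0$ with $P$ a sum of systems $P_a$, $a\le e$. Then $\reg K\le e+1$. Both claims hold for $P$ by Shapiro's lemma, and the first follows for $F$ by induction on $i$. In the second range we have $\Rel_{i,n+1}(K^t)=0$, so $\Rel_{i+1,n+1}(P^t)\to\Rel_{i+1,n+1}(F^t)$ is onto. The boundary map to $H_i(B_n;-)$ vanishes for $P^t$, hence for $F^t$.
\end{proof}

\subsection{Saturation}
For $\FI$-modules, the next proposition follows from the bounds on local cohomology in \cite{CMNR}. The partial shifts used in the proof appear in \cite{GK}.

\begin{prop}\label{prop:sat}
If $F$ has degree $r$ at $N$, then there is a system $\widetilde F$ of degree $r$ at $2r+1$ and a morphism $F\to\widetilde F$ that is bijective in degrees $\ge N$.
\end{prop}
\begin{proof}
Let $V=\operatorname{colim}F_n$, and let $\widetilde F_n\subseteq V$ consist of the elements fixed by all $s_l$ with $l>n$. This is a torsion-free braid system. For $n\ge N$ the map $F_n\to\widetilde F_n$ is injective. To see that it is onto, let $x\in\widetilde F_n$ lie in $F_m$ for some $m>n$. The structure map $F_m/F_{m-1}\to F_{m+1}/F_m$ of $\coker F$ is injective and is induced by $s_m^{-1}$. As $s_m$ fixes $x$, we get $x\in F_{m-1}$, and we may repeat this.

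The products $\alpha_j=s_{j+1}s_{j+2}\cdots$ are well-defined injective endomorphisms of $V$. They satisfy $\alpha_js_l=s_{l+1}\alpha_j$ for $l>j$, and $\alpha_0$ is induced by $\iota$. Let $G=\widetilde{\Delta F}$. Then $G_n$ consists of the classes in $V/\alpha_0V$ that are fixed by all $s_l$ with $l>n+1$. If $\alpha_0y\in\widetilde F_{n+1}$, then $y\in\widetilde F_n$, so $\Delta\widetilde F$ is a subsystem of $G$.

We claim that $\sigma G_n\subseteq(\Delta\widetilde F)_{n+1}$. Consider the endomorphism
\[D=\alpha_{n+1}-\alpha_0(s_1\cdots s_n)^{-1}\]
of $V$. We have $D\alpha_0=\alpha_{n+1}\alpha_0-\alpha_0\alpha_n=0$, and $Ds_l=s_{l+1}D$ for $l>n+1$. So if $x$ represents an element of $G_n$, then $Dx\in\widetilde F_{n+2}$. Moreover $Dx\equiv\alpha_{n+1}x\equiv x$ modulo $\alpha_0V$, which proves the claim.

We now use induction on $r$. If $r\le0$, then $G=0$ and the assertion is clear. If $r\ge1$, then $G$ has degree $r-1$ at $2r-1$, so it is generated in degrees $\le2r-2$ by Proposition~\ref{prop:reg}. By the claim, $\Delta\widetilde F=G$ in degrees $\ge2r-1$. Lemma~\ref{lem:degree} shows that $\Delta\widetilde F$ has degree $r-1$ at $2r$.
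\end{proof}

\subsection{The constant $3r/2$}
Put $f(r)=\lceil3r/2\rceil$. Then $f(r)-f(r-1)$ is $2$ for odd $r$ and $1$ for even $r$.

\begin{prop}\label{prop:threehalves}
Let $F$ have degree $r\ge0$ at $N$.
\begin{enumerate}
\item For $a\ge0$, we have $\Rel_{i,m}(S^aF)=0$ if $m+a>N$ and $m>2i+\max(r,f(r)-a)$.
\item If $r\ge1$, then $H_i(B_n;F)\to H_i(B_{n+1};F)$ is injective for $n\ge\max(N,2i+f(r-1)+3)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $F$ is torsion-free. For a system of degree $-1$ at $N$, the vanishing in (i) holds as soon as $m+a>N$. We prove (i) by induction on $r$, and for fixed $r$ by descending induction on $a$. For large $a$ it follows from Proposition~\ref{prop:reg} and Corollary~\ref{cor:reg}. If $(i,m)$ satisfies the hypotheses for $a$, then it does so for $a+1$. Thus the boundary map
\[\partial_a\colon\Rel_{i+1,m}(S^a\Delta F)\longrightarrow\Rel_{i,m}(S^aF)\]
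of the sequence $0\to S^aF\to S^{a+1}F\to S^a\Delta F\to0$ is surjective, and we have to show that it is zero. If $r=0$, its source vanishes. Let $r\ge1$ and write $G=\Delta F$, a system of degree $r-1$ at $N-1$.

\emph{Case $a\ge1$.} The natural transformation $S^{a-1}\iota$ maps the sequence for $a-1$ to the one for $a$. On the first terms it is the first map of the former sequence, so it kills the image of $\partial_{a-1}$. Hence $\partial_a$ vanishes on the image of $\Rel_{i+1,m}(S^{a-1}G)$. The sequence $S^{a-1}G\to S^aG\to S^{a-1}\Delta G$ is short exact in degrees $m-1$ and $m$, since $m+a-2\ge N-1$. Moreover $\Rel_{i+1,m}(S^{a-1}\Delta G)=0$ by induction, because $\Delta G$ has degree $r-2$ at $N-2$ and
\[2(i+1)+\max\big(r-2,f(r-2)-(a-1)\big)=2i+\max(r,f(r)-a).\]
So that image is everything, and $\partial_a=0$.

\emph{Case $a=0$ and $r$ odd.} Here $m>2(i+1)+f(r-1)$, so the source of $\partial_0$ vanishes.

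\emph{Case $a=0$ and $r$ even.} For any system $E$, the first differential $\Ind_1E\to E$ of $Y_\bullet(E)$ induces a map $\tau$, which factors by \eqref{eq:comparison} as
\[\tau\colon\Rel_{j,m-1}(E)\xrightarrow{\ \iota_*\ }\Rel_{j,m-1}(SE)\cong\Rel_{j,m}(P_1\otimes E)\longrightarrow\Rel_{j,m}(E).\]
It commutes with boundary maps, as $\Ind_1$ is exact. Since $\iota_*\partial_0=0$, we get $\partial_0\tau=\tau\partial_0=0$. It therefore suffices to show that both factors of $\tau$ are onto for $E=G$ and $j=i+1$. Our assumption reads
\[m>2j+f(r-1)-1=2j+f(r-2)+1.\]
The sequence $G\to SG\to\Delta G$ is short exact in degrees $m-2$ and $m-1$, and $\Rel_{j,m-1}(\Delta G)=0$ by induction. So the first factor is onto. The complex $P_\bullet\otimes G$ is exact in degrees $m-1$ and $m$, so the second factor is onto provided that
\[\Rel_{j-p+1,m}(P_p\otimes G)\cong\Rel_{j-p+1,m-p}(S^pG)\]
vanishes for all $p\ge2$. This holds by induction, since $m>N-1$ and
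\[m-p>2(j-p+1)+f(r-1)-1\ge2(j-p+1)+\max(r-1,f(r-1)-p).\]
This proves (i).

For (ii), let $x\in H_i(B_n;F)$ satisfy $\sigma_*x=0$. By (i) we have $\Rel_{i+1,n+1}(SF)=0$, so $\iota_*x=0$ in $H_i(B_n;SF)$. Hence $x=\partial y$ for some $y\in H_{i+1}(B_n;G)$. Again by (i), $\Rel_{i+1,n}(G)=0$, so $y=\sigma_*y'$ and $x=\sigma_*\partial y'$. But $\sigma_*$ factors through $\iota_*$, because inner automorphisms act trivially on homology, and $\iota_*\partial=0$. Thus $x=0$.
\end{proof}

\begin{thm}\label{thm:braid}
Let $F$ be a braid system of degree $r\ge0$ at $N$, and let $\rho,\rho'$ be as in the introduction.
\begin{enumerate}
\item We have $\Rel_{i,m}((S^aF)^t)=0$ if $m+a>N$ and $m>\kappa i+\max(r,\rho-a)$.
\item We have $\Rel_{0,m}(F^t)=0$ if $m>\max(r,N-1)$.
\item The map $H_i(B_n;F^t)\to H_i(B_{n+1};F^t)$ is injective for $n\ge\max(N,\kappa i+\kappa-1+\rho')$.
\end{enumerate}
\end{thm}
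\begin{proof}
By Propositions~\ref{prop:reg} and~\ref{prop:sat}, we have $\reg S^aF\le\max(r,N-1-a)$ and $\reg S^a\widetilde F\le\max(r,2r-a)$, and the two systems agree in degrees $\ge N-a$. Apply Corollary~\ref{cor:reg} to both. For $\kappa=2$ use also Proposition~\ref{prop:threehalves}, noting that $f(r-1)+3=\lfloor3r/2\rfloor+2$.
\end{proof}

\section{Stability for $E_1$-modules}
\subsection{Cell structures}
Let $\bB=\coprod_n\mathcal O(n)$ be the graded topological monoid formed by the spaces $\mathcal O(n)\simeq K(B_n,1)$ of \cite[Sect.\,2.2]{Kr}. It acts on $\cM$ from the right by inserting $X$. Stabilisation, coefficient systems and the canonical resolution depend only on this action. Conversely, every graded $\bB$-space is an $E_1$-module over the free $E_2$-algebra on a point. Points of degree $\infty$ play no role and are discarded.

To \emph{attach a $d$-cell of degree $a$} to a $\bB$-space is to form a pushout along $S^{d-1}\times\bB\subseteq D^d\times\bB$, where $D^d$ is placed in degree $a$. Write $\varepsilon_m\colon|R_\bullet(\cM)|_m\to\cM_m$ for the canonical resolution in degree $m$. The next lemma is a space-level version of the cellular approximation in \cite[Sect.\,4]{RW}.

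\begin{lem}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item Every $\cM$ receives a weak equivalence from a $\bB$-space built from cells, in order of increasing degree and dimension, that has no $d$-cells of degree $a$ whenever $\varepsilon_a$ is $d$-connected.
\item The condition $(\mathrm C_k)$ is preserved by attaching a $d$-cell of degree $a$ if $a\le\max(0,k(d-1)+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
There are equivalences $\cM_{m-p-1}\to R_p(\cM)_m$ that are natural in $\cM$. So $|R_\bullet(-)|_m$ preserves homotopy pushouts, and it sends maps that are equivalences in degrees $<m$ to equivalences. For a free $\bB$-space $Z\times\bB$ with $Z$ in degree $a$, the map $\varepsilon_m$ is an equivalence for $m\ne a$ by Theorem~\ref{thm:damiolini}.

It follows that attaching a $d$-cell of degree $a$ changes $\varepsilon_m$ by a homotopy cobase change if $m\neq a$. For $m=a$, it leaves the source unchanged up to equivalence and attaches a $d$-cell to the target. This gives (ii), since for $a\ge1$ the inequality $a\le k(d-1)+1$ is equivalent to $d>\lfloor\frac{a-2+k}k\rfloor$.

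For (i), suppose that $\cM'\to\cM$ is an equivalence in degrees $<a$ and that $\cM'$ is built from cells of degree $<a$. Then
\[\cM'_a\xleftarrow{\ \simeq\ }|R_\bullet(\cM')|_a\xrightarrow{\ \simeq\ }|R_\bullet(\cM)|_a\]
are equivalences over $\cM_a$, so $\cM'_a\to\cM_a$ is as connected as $\varepsilon_a$. Choose a relative CW approximation of this map with cells only in dimensions above its connectivity. Attaching the corresponding cells of degree $a$ to $\cM'$ gives a map that is an equivalence in degrees $\le a$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}
\begin{thm}\label{thm:general}
Let $a_0,a_1,\ldots\ge0$ be such that $\varepsilon_a$ is $d$-connected for all $a>a_d$. If $F$ has degree $r\ge0$ at $N$, then $H_i(\cM_{n+1},\cM_n;F^\chi)=0$ provided that
\[n\ge N\quad\text{and}\quad n\ge\kappa(i-d)+\max(a_d+r,\ a_0+\rho)\ \text{ for all }0\le d\le i.\]
\end{thm}
\begin{proof}
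By Lemma~\ref{lem:cells}, we may assume that $\cM$ is built from cells and that its $d$-cells have degree $\le a_d$. For $A\in\cM_a$, pulling back $F$ along the orbit map $\bB\to\cM$ gives a braid system $F_A=F(A\oplus X^{\oplus\bullet})$ of degree $r$ at $N-a$. The Artin generators are conjugate and $\chi$ is compatible with stabilisation, so $F^\chi$ pulls back to $F_A^t$ for some unit $t$, with $t=1$ if $\chi$ is trivial. Put $m=n+1$ and filter the mapping cone of stabilisation by the cells. By excision, a $d$-cell of degree $a$ with centre $A$ contributes
\begin{equation}\label{eq:cell}
\Rel_{i-d,m-a}(F_A^t)
\end{equation}
to the $i$th homology of the associated graded. This is zero if $d>i$.

Since $\varepsilon$ is $0$-connected in degrees $>a_0$, the point $A$ lies in the path component of $A'\oplus X^{\oplus a-a'}$ for some $A'$ of degree $a'\le a_0$. Thus $F_A\cong S^{a-a'}F_{A'}$, where $F_{A'}$ has degree $r$ at $N-a'$. By Theorem~\ref{thm:braid}(i), the group \eqref{eq:cell} vanishes if
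\begin{equation}\label{equ:cellrange}
m>N\quad\text{and}\quad m>\kappa(i-d)+\max(a+r,\ a_0+\rho).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Under $(\mathrm C_k)$ we can take $a_0=0$ and $a_d=k(d-1)+1$ for $d\ge1$. For $1\le d\le i$, the expression $\kappa(i-d)+a_d+r$ is affine in $d$. It is at most $\kappa i+\rho$ at $d=1$, and it equals $k(i-1)+r+1$ at $d=i$. So Theorem~\ref{thm:general} gives (i). If $i=0$, only the $0$-cells contribute. These have degree $0$, and Theorem~\ref{thm:braid}(ii) gives the improved bound.

For (ii), it remains to prove injectivity. Let $\cM'\subseteq\cM$ be the union of the $0$-cells, a disjoint union of copies of $\bB$. All other cells have $d\ge1$. In the range of (ii), they satisfy the inequalities \eqref{equ:cellrange} with $i+1$ in place of $i$. Hence
\[H_{i+1}(\cM'_{n+1},\cM'_n;F^\chi)\longrightarrow H_{i+1}(\cM_{n+1},\cM_n;F^\chi)\]
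is surjective. The boundary map to $H_i(\cM'_n;F^\chi)$ is zero by Theorem~\ref{thm:braid}(iii), so the boundary map to $H_i(\cM_n;F^\chi)$ is zero as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By \cite[Sect.\,6.1]{Kr}, the canonical resolution is $\lfloor\frac{g-u-1}2\rfloor$-connected in degree $g$. Apply Theorem~\ref{thm:general} with $a_d=2d+u$ and $\rho=r$.
\end{proof}

\section{Optimality}
We prove Theorem~\ref{thm:B} by giving an example for each of the terms in the two maxima. The modules $\coprod_nB\Sigma_n$ and $\coprod_nB(C_2\wr\Sigma_n)$ satisfy $(\mathrm C_2)$, and hence $(\mathrm C_k)$ for all $k\ge2$. Indeed, their spaces of destabilisations are $\frac{n-2}2$-connected (see the proof of \cite[Thm D]{RWW}, and \cite[Sect.\,7]{Kr}). Coefficient systems for the first module are $\FI$-modules. We write $[m]=\{1,\dots,m\}$.

\subsection{The terms involving $N$}
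Let $F$ be the $\FI$-module that is zero in degrees $<N-1$, is $\bF_2[\Sigma_{N-1}]$ in degree $N-1$, and is $\bF_2$ in degrees $\ge N$, with the augmentation and identities as structure maps. It has degree $0$ at $N$. If $N\ge2$, surjectivity fails at $n=N-2$ for $i=0$. It fails at $n=N-1$ for $i\ge1$, because $H_i(\Sigma_N;\bF_2)\neq0$.

For the $\FI$-module $\bF_2$ concentrated in degree $N-1$, injectivity fails at $n=N-1$ if $i=0$ or $N\ge3$. These restrictions on $N$ hold whenever the term in question is positive and realises the maximum.

\subsection{The terms involving $k$}
Let $\cM'=\coprod_nB(C_2\wr\Sigma_n)$, and let $F_m$ be the rational vector space on the injections $w\colon[r]\to[m]$. The group $\Sigma_m$ acts by composition. The generator $\epsilon_j$ of the $j$th factor $C_2$ acts on $w$ by $+1$ if $j\in\operatorname{im}w$, and by $-1$ otherwise. This is a coefficient system. Its underlying $\FI$-module $M(r)$ is torsion-free with $\coker M(r)\cong M(r-1)^{\oplus r}$, so $F$ has degree $r$ at $0$.

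We attach cells to $\cM'$, as permitted by Lemma~\ref{lem:cells}(ii), so that the result $\cM$ retracts onto $\cM'$, and we pull back $F$ along the retraction. Then $H_i(\cM_m,\cM'_m;F)$ is a summand of $H_i(\cM_m;F)$, compatibly with stabilisation.

\emph{Surjectivity.} For $i=0$ the term $k(i-1)+r+1$ is less than $\rho$, so let $i\ge1$. Attach an $i$-cell of degree $a=k(i-1)+1$ along a constant map. Then $H_i(\cM_m,\cM'_m;F)=H_0(B_{(a,m]};F_m)$. The orbit of the injections that avoid $[a]$ first appears for $m=a+r$. So surjectivity fails at $n=k(i-1)+r$.

\emph{Injectivity.} For $i=0$ we have $H_0(\cM'_r;F)=\bQ$ and $H_0(\cM'_{r+1};F)=0$. For $i\ge1$, attach an $i$-cell of degree $0$ along a constant map. Let $x$ be the class of the resulting sphere in $\pi_i$ in degree $a=ki+1$. Next attach an $(i+1)$-cell of degree $a$ along $\eta\cdot x$, where $\eta=\prod_{j=1}^a(1-\epsilon_j)$. For $i=1$ this means the corresponding product of conjugates of $x^{\pm1}$, in any order. The retraction kills $x$, so it extends. The cell filtration gives
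\[H_i(\cM_m,\cM'_m;F)=\coker\big(\eta\colon H_0(B_{(a,m]};F_m)\to H_0(B_m;F_m)\big),\]
where the source is zero for $m<a$ and the target is $\bQ$ for $m\ge r$. Now $\eta$ multiplies $w$ by $2^a$ if $w$ avoids $[a]$, and by $0$ otherwise. So the cokernel is $\bQ$ for $r\le m<a+r$ and vanishes for $m\ge a+r$. For every $i\ge0$, injectivity thus fails at $n=ki+r$.

\subsection{The terms involving $\rho$ and $\rho'$}
We work with $\FI$-modules over $\bF_\kappa$ and with the character $\sgn$, which is trivial for $\kappa=2$. Let $\lambda=(\lambda_1,\dots,\lambda_c)$ be a tuple of positive integers with sum $|\lambda|$. The simplices of the \emph{multiple chessboard complex} on $[m]$ are the tuples $(T_1,\dots,T_c)$ of disjoint subsets of $[m]$ with $|T_j|\le\lambda_j$. Let $C^\lambda_m$ be its augmented chain complex, graded by $\sum_j|T_j|$, and let $K^\lambda=H_{|\lambda|}(C^\lambda)$ be the $\FI$-module given by the top homology. For the empty tuple, $K^\varnothing$ is constant.

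Joji\'c, Vre\'cica and \v Zivaljevi\'c \cite{JVZ} proved that the multiple chessboard complex is $(|\lambda|-2)$-connected for $m\ge|\lambda|+c-1$. In this range, $K^\lambda_m$ is therefore the only homology of $C_m^\lambda$.

\begin{lem}\label{lem:Kdegree}
The $\FI$-module $K^\lambda$ has degree $|\lambda|$ at $|\lambda|+c+1$.
\end{lem}
\begin{proof}
Let $\lambda^j$ be obtained from $\lambda$ by lowering $\lambda_j$ by one, omitting the entry if it becomes zero. Sorting simplices by the set $T_j$ containing the new point gives an exact sequence
\[0\longrightarrow C^\lambda\longrightarrow\Sigma C^\lambda\longrightarrow\textstyle\bigoplus_jC^{\lambda^j}[1]\longrightarrow0.\]
So $K^\lambda$ is torsion-free, and $\coker K^\lambda$ is a submodule of $\bigoplus_jK^{\lambda^j}$ that equals it in degrees $\ge|\lambda|+c-1$. By induction and Lemma~\ref{lem:degree}, $\coker K^\lambda$ has degree $|\lambda|-1$ at $|\lambda|+c$.
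\end{proof}

\begin{lem}\label{lem:Khomology}
Consider the maps $H_i(\Sigma_n;K^\lambda\otimes\sgn)\to H_i(\Sigma_{n+1};K^\lambda\otimes\sgn)$ for $i\ge0$.
\begin{enumerate}
\item Surjectivity fails at $n=\kappa i+|\lambda|+c-1$ if $\lambda=\varnothing$, if $\kappa=2$ and $\lambda=(2,\dots,2,1)$, or if $\kappa=3$ and $\lambda=(1,\dots,1)$.
\item Injectivity fails at $n=\kappa i+\kappa-2+|\lambda|+c$ if $\kappa=2$ and $\lambda$ is $(1)$ or $(2,\dots,2,1,1)$, or if $\kappa=3$ and $\lambda=(1,\dots,1)$ with $c\ge0$.
\end{enumerate}
The number of entries equal to $2$ may be zero.
\end{lem}
\begin{proof}
We view $\FI$-modules as modules over the constant algebra in symmetric sequences. The functor $V\mapsto\bigoplus_m(V_m\otimes\sgn)_{h\Sigma_m}$ preserves homotopy colimits, and it is symmetric monoidal if the grading $m$ obeys the Koszul sign rule. It sends the constant algebra to an $E_\infty$-algebra $R$, and a complex $C$ of $\FI$-modules to an $R$-module $R(C)$. We write $H_{m,d}$ for the $d$th homology in grading $m$, and $[m,d]$ for shifts. Stabilisation is multiplication by the class $\sigma\in H_{1,0}(R)$.

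The complex $C^\lambda$ is the tensor product over the constant algebra of the $C^{(\lambda_j)}$, whose terms are free modules on symmetric sequences. Hence
\[R(C^\lambda)\simeq R(C^{(\lambda_1)})\otimes_R\dots\otimes_RR(C^{(\lambda_c)}),\qquad R(C^{(1)})\simeq R/\sigma.\]
For $m\ge|\lambda|+c-1$ we have $H_i(\Sigma_m;K^\lambda\otimes\sgn)=H_{m,i+|\lambda|}(R(C^\lambda))$, which covers all degrees in the statement. The ring $H=H_{*,*}(R)$ is the homology of a free $E_\infty$-algebra on one class, and is known by \cite[Ch.\,I]{CLM}.

\emph{Let $\kappa=2$.} Then $H$ is a polynomial ring whose generators include $\sigma$ and the class $\xi\in H_{2,1}$. The class $\xi^i$ proves (i) for $\lambda=\varnothing$. The homology of $R/\sigma$ is $H/\sigma$, on which $\sigma$ acts as zero. So $H/\sigma$ injects into the homology of $R/\sigma\otimes_RR/\sigma$. All powers of $\xi$ are nonzero in $H/\sigma$.

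The module $E=R(C^{(2)})$ is filtered with quotients $R$, $R[1,1]$ and $R\otimes C_*(\Sigma_2)[2,2]$. The third is attached to the second by a map $C_*(\Sigma_2;\bF_2)\to\bF_2$ that is multiplication by $2$ on $H_0$, and so is null. Thus $E/R$ splits, and we get a map $v\colon E\to R[1,1]$. Let $x\in H_{1,1}(E/R)$ and $y\in H_{2,2}(E/R)$ be the bottom classes of the two summands. Their boundaries in $H$ are $\sigma$ and $\xi$, the latter because $C^{(2)}_2$ is acyclic. So $\xi x+\sigma y$ lifts to $H_{3,2}(E)$. The lift defines a map $w\colon R[3,2]\to E$ for which $vw$ is multiplication by $\xi$.

Let $\lambda$ have $g$ entries equal to $2$. For $\lambda=(2,\dots,2,1)$, the class $w^{\otimes g}(\xi^{i+1})$ in the homology of $E^{\otimes g}\otimes_RR/\sigma$ has bidegree $(2i+|\lambda|+c,\,i+|\lambda|)$. It is sent by $v^{\otimes g}$ to $\xi^{g+i+1}\neq0$ in $H/\sigma$, so it is not divisible by $\sigma$. This proves (i). For $\lambda=(2,\dots,2,1,1)$, the class $w^{\otimes g}(\xi^{i+2})$ in the homology of $E^{\otimes g}\otimes_RR/\sigma\otimes_RR/\sigma$ also has bidegree $(2i+|\lambda|+c,\,i+|\lambda|)$. It is nonzero for the same reason, and it is killed by $\sigma$. Together with the class $\xi^{i+1}$ for $\lambda=(1)$, this proves (ii).

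\emph{Let $\kappa=3$.} Then $H=\bF_3[\sigma]/(\sigma^2)\otimes H'$, where $H'$ is concentrated in gradings $m\equiv0\pmod 3$ and contains a non-nilpotent class $z=\beta Q^1\sigma\in H_{3,1}$. So the homology of $R/\sigma$ is $H'\oplus H'y$ with $y$ in bidegree $(2,1)$. In particular, it vanishes in gradings $m\equiv1\pmod3$.

The involution of $C^{(1,1)}$ that interchanges $T_1$ and $T_2$ splits off a two-term complex. Its terms are the free modules on the trivial representations of $\Sigma_2$ and $\Sigma_1$, in homological degrees $2$ and $1$. As $H_*(\Sigma_2;\bF_3\otimes\sgn)=0$, this gives a summand $R[1,1]$ of $R/\sigma\otimes_RR/\sigma$.

If $c=2b$, then $R(C^\lambda)$ therefore has a summand $R[b,b]$. There $z^{i+b}$ has bidegree $(3i+2c,i+c)$ and is not divisible by $\sigma$, while $\sigma z^{i+b}$ is nonzero and killed by $\sigma$. If $c=2b+1$, there is a summand $(R/\sigma)[b,b]$. There $yz^{i+b}$ has bidegree $(3i+2c,i+c)$ and is not divisible by $\sigma$, while $z^{i+b+1}$ has bidegree $(3i+2c+1,i+c)$ and is killed by $\sigma$. This proves (i) and (ii).
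\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only the terms $\kappa i+\rho$ and $\kappa i+\kappa-1+\rho'$ remain. For an $\FI$-module $G$, define $(IG)_m=\Ind_{\Sigma_{m-1}}^{\Sigma_m}G_{m-1}$. We have $\ker IG\cong I\ker G$ and $\coker IG\cong G\oplus I\coker G$. By induction, $IG$ has degree $r+1$ at $N+1$ if $G$ has degree $r$ at $N$. By Shapiro's lemma, applying $I$ shifts the twisted homology groups and their stabilisation maps by one in $n$.

Put $c=\rho-r$ for surjectivity and $c=\rho'-r$ for injectivity. If $\kappa=2$ and $\rho'=r$, then the term $2i+1+r$ is at most $ki+r+1$, so this case has been dealt with. Otherwise let $\lambda$ be the tuple of length $c$ in the relevant part of Lemma~\ref{lem:Khomology}. The definitions of $\rho$ and $\rho'$ ensure that $|\lambda|\le r$, and that $r+c+1\le N$ if $c\ge1$. So $F=I^{r-|\lambda|}K^\lambda$ has degree $r$ at $N$. This follows from Lemma~\ref{lem:Kdegree} if $c\ge1$, and from $F=M(r)$ if $c=0$. By Lemma~\ref{lem:Khomology}, surjectivity fails for $F\otimes\sgn$ at $n=\kappa i+\rho-1$, respectively injectivity fails at $n=\kappa i+\kappa-2+\rho'$.
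\end{proof}

\section{Stability without connectivity}
We prove Theorem~\ref{thm:E}. Let $K_n=\bQ(t_1,\dots,t_n)$, and let $V$ be a rational vector space of countably infinite dimension. Put
\[G_0=1,\qquad G_n=\GL(K_n\otimes V^{\otimes n})\quad\text{for }n\ge1.\]
Tensor product and extension of scalars define maps $G_a\times G_b\to G_{a+b}$. Together with the permutations of the tensor factors, they make $\coprod_nG_n$ a symmetric monoidal groupoid. It has cancellation, no zero divisors and injective stabilisation maps. By \cite[Thm 1.10]{RWW}, it is thus the underlying groupoid of a symmetric monoidal homogeneous category. Let $X$ be the object $1$. Coefficient systems in the sense of \cite{RWW} give coefficient systems of the same degree in ours \cite[Rem.\,4.11]{Kr}.

The vertices of $W_n(0,X)$ are the cosets $G_n/G_{n-1}$, and its edges join $gG_{n-1}$ to $gsG_{n-1}$, where $s$ swaps the last two tensor factors. For $n\ge2$, both $G_{n-1}$ and $s$ lie in the proper subgroup $\GL(K_{n-1}\otimes V^{\otimes n})$. So $W_n(0,X)$ is disconnected.

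We use two facts about the general linear group of a vector space of countably infinite dimension. It is acyclic, by de la Harpe and McDuff \cite{HM}. Its proper normal subgroups consist of elements that differ from a scalar by a map of finite rank, by Rosenberg \cite{Ro}. In particular $G_n$ is perfect, so every $\chi$ is trivial on it. By acyclicity, Theorem~\ref{thm:E} follows from the next lemma.

\begin{lem}
If $F$ has degree $r$ at $N$, then for all $n\ge N$ the group $G_n$ acts trivially on $F_n$, and $\sigma\colon F_n\to F_{n+1}$ is bijective.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=-1$ being clear. Let $m\ge\max(N,3)+3$ and $p\in\{2,3\}$. Let $c',c\in G_m$ cyclically permute the first, respectively the last, $p$ tensor factors. The $G_{m-p}$-module $F_m/\sigma^pF_{m-p}$ is filtered by values of $\coker F$, which are trivial modules by induction. As $G_{m-p}$ is perfect, it acts trivially on the whole quotient. Since $c$ fixes $\sigma^pF_{m-p}$, we conclude that
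\[(c-1)(c'-1)=0\quad\text{on }F_m.\]

Every irreducible rational representation of $\langle c,c'\rangle\cong(\mathbf Z/p)^2$ occurs in $V^{\otimes m}$ with countably infinite multiplicity. Hence the automorphism of this group that fixes $c$ and sends $c'$ to $cc'$ is realised by a conjugation in $G_m$. So $(c-1)(cc'-1)=0$ on $F_m$ as well. The two identities give $(c-1)^2=0$, and then $c^p=1$ gives $p(c-1)=0$. Thus $c$ acts trivially on $pF_m$. By Rosenberg's theorem, $c$ normally generates $G_m$. So $G_m$ acts trivially on $2F_m$ and on $3F_m$, and hence on $F_m$.

For $n\ge N$, the module $F_n$ embeds in $F_m$ for large $m$, so it is trivial too. The structure map $F_{n+1}/F_n\to F_{n+2}/F_{n+1}$ of $\coker F$ is therefore induced by $\sigma$, so it is zero. It is also injective, whence $F_{n+1}=F_n$.
\end{proof}

\end{document}
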